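\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\emphdef}[1]{\textbf{#1}}
\newcommand{\algo}[2]{\par\medskip\noindent\textbf{#1.}\quad #2\par\medskip}
\newcommand{\algoref}[1]{{\normalfont\textbf{#1}}}

\begin{document}

\title{Intrinsic Delaunay Triangulations of Closed Polyhedral Surfaces in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed polyhedral surface can be described by gluing $n$ Euclidean triangles along their sides. The aspect ratio $r$ of this description is its longest side divided by its smallest height. Dubois [SoCG 2026] computed the intrinsic Delaunay tessellation of such a surface in $O(n^3\log^2 n\cdot\log^4 r)$ time on a real RAM, and showed that $O((\log r)^c)$ time is impossible for $c<1$.

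We prove that the complexity of the problem, in the same model, is $\Theta(n\log r)$. Our algorithm is deterministic and assumes nothing about the genus, the angles at the singularities, or general position. Our lower bound holds already for spheres. Along the way we show that a flat vertex can be removed from an intrinsic Delaunay tessellation in time linear in its degree, even when it is incident to loops.
\end{abstract}

\section{Introduction}

A \emph{portalgon} is a finite set of Euclidean polygons in which some sides are paired with other sides of equal length. Gluing the paired sides, compatibly with the orientations, yields a polyhedral surface. We call it \emph{closed} when it is connected and every side is paired. Its \emph{singularities} are the points around which the total angle is not $2\pi$, and its other points are \emph{flat}.

The same surface has many portalgons, and in most of them the edges wind around the surface. The \emph{Delaunay tessellation} is a canonical portalgon in which this does not happen. In this paper we determine the time needed to compute it, up to a constant factor.

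\subsection{Related works}

On a triangle mesh in $\mathbb R^3$, shortest paths are computed in roughly quadratic time~\cite{mmp,chenhan}. On a general portalgon the cost of these methods depends on the \emph{happiness}, the largest number of visits that a shortest path pays to one polygon. L\"offler, Ophelders, Silveira, and Staals~\cite{portalgons} introduced this parameter and proved that it is bounded on Delaunay triangulations. They also showed how to reduce it when only one pair of sides is glued, a case related to the annular ray shooting of Erickson and Nayyeri~\cite{en}.

A Delaunay triangulation can be reached by flipping edges~\cite{iltc,bs}, or derived from a Voronoi diagram obtained by propagating shortest paths~\cite{liu}. Dubois~\cite{dubois} gave the first algorithm that is polynomial in the number $n$ of triangles and in the logarithm of the aspect ratio $r$. It lowers the happiness and then propagates shortest paths, in $O(n^3\log^2 n\cdot\log^4 r)$ total time. The same paper excludes time $O((\log r)^c)$ for every $c<1$, using tori made of two triangles. To our knowledge neither bound has been improved. The recent diameter algorithm of Gao, Kisfaludi-Bak, and Lid\'on~\cite{gkl} starts with a preprocessing whose guarantees are those of Dubois.

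We borrow several ideas. From Dubois~\cite{dubois} come the removal of caps around the vertices, the tubes and bifaces, and the principle of shortening edges by alternately subdividing them and deleting flat vertices. The deleted vertices form independent sets of low degree, as in Kirkpatrick's hierarchy~\cite{kirkpatrick}. In Euclidean space, Miller and Sheehy~\cite{ms} compute a Delaunay triangulation by building that of a well-spaced superset and then removing the extra points, and we follow this plan on a surface. The Delaunay triangulation of a well-spaced planar set is known to be computable locally, see for example Har-Peled and \"Ung\"or~\cite{hu}. In the plane a vertex can be deleted in time linear in its degree, by Aggarwal, Guibas, Saxe, and Shor~\cite{agss}. On surfaces, flat vertices have been removed by flips, with a proof of correctness for simplicial complexes~\cite{gsc}.

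\subsection{Our results}

We write $\mathcal S(T)$ for the surface of a portalgon $T$. If $T$ consists of triangles, its \emph{aspect ratio} is $r=L/h$, where $L$ is the longest side and $h$ is the smallest height among all its triangles. Note that $r\ge 2/\sqrt3$. As in~\cite{dubois}, \emph{the} Delaunay tessellation of a closed surface has the singularities as its vertices, or a single vertex if there is no singularity.

We use the same model as~\cite{dubois}, the real RAM of Erickson, van der Hoog, and Miltzow~\cite{ehm}. Real numbers support $+$, $-$, $\times$, $/$, square roots, and comparisons. There is no floor function and there are no trigonometric functions.

\begin{theorem}\label{thm:main}
Let $T$ be a portalgon of $n$ triangles and aspect ratio $r$, such that $\mathcal S(T)$ is closed. The portalgon of the Delaunay tessellation of $\mathcal S(T)$ can be computed deterministically in $O(n\log r)$ time. The same holds for the Delaunay tessellation of any non-empty set $V_0$ of vertices of $T$ that contains the singularities.
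\end{theorem}

The bound is optimal for every combination of the two parameters:

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that, for all $n\ge4$ and $r\ge2$, every deterministic real RAM algorithm computing Delaunay tessellations takes time at least $c\,n\log r$ on some portalgon with at most $n$ triangles and aspect ratio at most $r$, whose surface is a topological sphere.
\end{theorem}

Theorem~\ref{thm:main} also accelerates the two applications given in~\cite{dubois}. One obtains a portalgon of $\mathcal S(T)$ with $O(n)$ triangles and bounded happiness in $O(n\log r)$ time, and the isometry test takes $O(n\log r+n^2)$ time. For a closed mesh whose aspect ratio is polynomial in $n$, Theorem~\ref{thm:main} gives the intrinsic Delaunay triangulation in $O(n\log n)$ time.

Our constants are very large, and we make no claim of practicality. We also leave open whether a similar bound holds when $r$ is replaced by the largest aspect ratio of an individual triangle.

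\subsection{Overview of the proof of Theorem~\ref{thm:main}}

Theorem~\ref{thm:lower} is proved in Appendix~\ref{app:lower}. Everywhere else we fix $T$, $n$, $L$, $h$, $r$, and $V_0$ as above, we put $S=\mathcal S(T)$, and we let $V\subset S$ be the set of all vertices of $T$.

Propagating shortest paths can take quadratic time even when the happiness is bounded, so we aim at a stronger property. In a \emph{fine tessellation}, defined in Section~\ref{sec:tubes}, every triangle sits in the middle of a much larger flat disk, except in some explicitly known pieces of cones and cylinders. The main step is:

\begin{proposition}\label{prop:fine}
A fine tessellation of $S$ can be computed in $O(n\log r)$ time.
\end{proposition}

Sections~\ref{sec:algo} and~\ref{sec:analysis} prove Proposition~\ref{prop:fine}. The algorithm runs through $O(\log r)$ decreasing scales, and keeps only $O(n)$ triangles active at each scale. It rests on two complementary facts about area. First, around most points of $S$ a large disk meets few active triangles, so it can be explored in constant time and the triangle at its center can be set aside. What remains active therefore has small area. Second, where the area is small, vertices can be deleted almost without lengthening the edges.

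A fine tessellation lets us build a Voronoi diagram locally. Say that $P\subset S$ is \emphdef{$\delta$-separated} if every non-constant geodesic with both endpoints in $P$, possibly a loop, has length at least $\delta$. We prove in Appendix~\ref{app:sites}:

\begin{proposition}\label{prop:sites}
From a fine tessellation one can compute, in $O(n\log r)$ time, an $\Omega(h/r)$-separated set $P\supseteq V$ of $O(n\log r)$ points, together with its Delaunay tessellation.
\end{proposition}

It remains to remove the extra points. Loops are the obstacle to applying the planar method, and we handle them in Appendix~\ref{app:delete}:

\begin{proposition}\label{prop:delete}
Let $P\subset S$ be a finite set of at least two points that contains the singularities. Let $p\in P$ be flat, of degree $d$ in the Delaunay tessellation of $P$. This tessellation can be updated to that of $P\setminus\{p\}$ in $O(d)$ time.
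\end{proposition}

Always deleting a point of minimum degree then costs $O(n\log r+n\log n)$ by Euler's formula. Another area argument, in Appendix~\ref{app:thin}, removes the second term:

\begin{proposition}\label{prop:thin}
From the output of Proposition~\ref{prop:sites} one can compute the Delaunay tessellation of $V_0$ in $O(n\log r)$ time.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The singularities are found in $O(n)$ time by adding up angles. Apply Propositions~\ref{prop:fine}, \ref{prop:sites}, and~\ref{prop:thin} in this order.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We write $d(\cdot,\cdot)$ for the distance in $S$. A \emphdef{geodesic} is a locally straight path with no singularity in its relative interior. It need not be simple or shortest, and a geodesic loop may have a corner at its basepoint. An angle is stored as a unit complex number and an integer counting multiples of $2\pi$, so angles are added and compared in constant time.

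\subsection{Immersed disks and clearance}

An \emphdef{immersed disk} is an open disk $D\subset\mathbb R^2$ with a continuous map $\varphi:\overline D\to S$ that is an orientation-preserving local isometry on $D$. It is \emphdef{$P$-empty} if $\varphi(D)\cap P=\emptyset$. If $P$ contains the singularities and $0<R\le d(x,P)$, there is a $P$-empty disk of radius $R$ centered at $x$, unique up to a rigid motion. The \emphdef{lifts} of a point are its preimages under $\varphi$. A path starting at $\varphi(z)$ lifts to $D$ if it is shorter than the distance from $z$ to $\partial D$. The preimage of a triangle of $S$ is made of rigid \emphdef{copies} of this triangle, intersected with $D$.

Two local isometries from a convex open set to $S$ that agree near one point agree everywhere. So if two distinct points $z,z'\in D$ have the same image, there is a rotation or translation $g$ such that
\begin{equation}\label{eq:deck}
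g(z)=z'\qquad\text{and}\qquad \varphi\circ g=\varphi\ \text{ on }\ \overline D\cap g^{-1}(\overline D).
\end{equation}
It has no fixed point in $D$, because $\varphi$ is locally injective.

\begin{lemma}\label{lem:loop}
Let $(D,\varphi)$ be an immersed disk and let $z\in D$. If $\varphi(z)$ is the basepoint of a geodesic loop of length $s>0$, and $z$ is at distance more than $ks$ from $\partial D$, then $\varphi(z)$ has more than $k$ lifts in $D$.
\end{lemma}

\begin{proof}
The loop lifts to a segment from $z$ to some $z'$. Take $g$ as in~\eqref{eq:deck}. The points $z,g(z),\dots,g^k(z)$ are within distance $ks$ of $z$, so they lie in $D$ and have the same image. If two of them were equal, the orbit of $z$ would be finite, and its barycenter would be a fixed point of $g$ in $D$.
\end{proof}

Let $\mu\ge2$ be an integer constant, fixed in Section~\ref{sec:algo}. The \emphdef{clearance} $\lambda(x)$ of a point $x\in S$ is the largest radius of a $V$-empty disk centered at $x$ whose map is at most $\mu$-to-one on the open disk. Passing to sub-disks shows that $\lambda$ is $1$-Lipschitz. By Lemma~\ref{lem:loop},
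\begin{equation}\label{eq:loop}
\text{every non-constant geodesic loop based at $x$ has length at least }\lambda(x)/\mu .
\end{equation}

\subsection{Delaunay tessellations and Voronoi diagrams}

We recall standard facts from~\cite{bs} and from the appendices of~\cite{dubois}. Let $P\subset S$ be finite, non-empty, and contain the singularities. The faces of the \emphdef{Delaunay tessellation} of $P$ are the images of the convex hulls of $\varphi^{-1}(P)$, over the $P$-empty disks with at least three lifts of points of $P$ on their boundary. In any triangulation of these faces by diagonals, the two angles opposite to an edge sum to at most $\pi$.

The \emphdef{Voronoi diagram} is the set of points that have several shortest paths to $P$. It is a graph with geodesic edges, dual to the Delaunay tessellation. We store both as half-edge structures with lengths and angles. Each is obtained from the other in constant time per edge.

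A \emphdef{distance map} of $P$ on a region is a subdivision of this region into convex polygons, each laid out in the plane with a point $z$ such that $d(x,P)=|x-z|$ on the polygon. The Voronoi diagram consists of the edges across which $z$ changes, so it is extracted from a distance map in linear time.

We also use the constrained Delaunay triangulation of a simple planar polygon, in which the two angles opposite to each diagonal sum to at most $\pi$.

\begin{lemma}\label{lem:cdt}
Consider a simple polygon of area $\alpha$ whose sides have length at most $M$. Every diagonal of its constrained Delaunay triangulation has squared length at most $M^2+4\alpha/\pi$.
\end{lemma}

\begin{proof}
Put the origin at the midpoint of a diagonal of length $\ell$. Let $F$ be the function that is affine on each triangle and equals $|z|^2$ at each vertex $z$. The angle condition says that $F$ is convex across each diagonal, so $F$ is convex along every chord of the polygon. We have $F(0)=\ell^2/4$, and $F(y)\le |y|^2+M^2/4$ on the boundary.

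Let the chord through the origin with direction $\phi$ extend to distances $a(\phi)$ and $b(\phi)$ on the two sides. Convexity gives
\[
\frac{\ell^2}{4}\le\frac{b\,a^2+a\,b^2}{a+b}+\frac{M^2}{4}=ab+\frac{M^2}{4}.
\]
We conclude by integrating over $\phi$, since $\int_0^\pi ab\,d\phi\le\int_0^\pi\frac12(a^2+b^2)\,d\phi\le\alpha$.
\end{proof}

\subsection{Caps}

Every angle of a triangle of $T$ has sine at least $1/r$. The open balls of radius $h/2$ around the points of $V$ are disjoint cones. Let $\theta_v$ be the total angle at $v\in V$, and put
\[
s_0=\frac{h}{8r},\qquad \theta'_v=\min(\theta_v,\pi/2),\qquad R_v=\frac{s_0}{\sin\theta'_v}\le\frac h8 .
\]
Place points at distance $R_v$ from $v$, at the polar angles $0,\pi/2,\pi,\dots$ that are smaller than $\theta_v$. Join cyclically consecutive points by chords. The enclosed region is the \emphdef{cap} of $v$. It consists of isosceles triangles with apex $v$, possibly just one. There are $O(n)$ chords in total, each of length at most $\sqrt2 s_0$.

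Let $S^\circ$ be $S$ minus the interiors of the caps. It is connected, and its Euler characteristic is $\chi(S)-|V|=-n/2$. Every triangle of $T$ meets $S^\circ$ in a polygon with $O(1)$ sides. So in $O(n)$ time we get a triangulation of $S^\circ$ whose edges have length at most $L$.

\begin{lemma}\label{lem:caps}
The clearance is at least $s_0/4$ on $S^\circ$.
\end{lemma}

\begin{proof}
Let $x\in S^\circ$, and consider the disk of radius $s_0/4$ centered at $x$. Suppose first that $d(x,v)\le h/4$ for some $v\in V$. Since $d(x,v)\ge R_v/\sqrt2$, the disk lies in the cone around $v$, and is seen from $v$ under an angle $2\beta$ with $\sin\beta\le\frac{\sqrt2}{4}\sin\theta'_v<\sin(\theta'_v/2)$. So it is embedded.

Otherwise the disk stays at distance more than $h/8$ from $V$. In a triangle of $T$, two points on different sides that are this far from the corners are at distance at least $h/(8r)=s_0$. So the disk meets at most one side of each copy of a triangle of $T$. It is thus covered by at most two copies, and its map is at most two-to-one.
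\end{proof}

\section{Tubes, bifaces, and fine tessellations}\label{sec:tubes}

A \emphdef{tube} is an annulus in $S^\circ$ bounded by two disjoint simple geodesic loops, its \emphdef{ends}. By the Gauss--Bonnet formula their basepoints can be named $a$ and $b$ so that the angles of the tube at $a$ and $b$ are $\pi+\theta$ and $\pi-\theta$, with $0\le\theta<\pi$. Let $s_a$ and $s_b$ be the lengths of the ends.

If $\theta=0$, the tube is a right cylinder. If $\theta>0$, consider the Euclidean cone of angle $\theta$. A point at distance $R$ from its apex is the basepoint of one simple geodesic loop. This loop has length $2R\sin(\theta/2)$, no non-constant geodesic loop at that point is shorter, and its distance to the apex ranges over $[R\cos(\theta/2),R]$. Glue to the tube the inside of such a loop of length $s_a$, and the outside of one of length $s_b$. The result is a complete flat plane with a single cone point, so it is the cone. The tube is therefore the part of the cone between two loops, based at distances $R_a<R_b$ from the apex. In both cases $s_a\le s_b$.

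The \emphdef{meridians} are the rays from the apex, or the lines along the cylinder. Each meets the tube in a segment. The \emphdef{height} of the tube is $R_b-R_a$, or the height of the cylinder. The \emphdef{winding} of a path is the signed angle that it sweeps around the apex divided by $\theta$, or its signed displacement around the cylinder divided by $s_a$. Meridians and windings are defined likewise in a cap.

A \emphdef{twist} of a tube is a real number $\tau$ congruent modulo $1$ to the winding of a path from $a$ to $b$. A \emphdef{record} of the tube consists of $\theta$, $s_a$, $s_b$, the height, and a twist, stored as the angle $\tau\theta$ or as the length $\tau s_a$. Reducing $\tau$ modulo $1$ is expensive without a floor function, and we will postpone it as long as possible.

\begin{lemma}\label{lem:tubes}
The following operations are available.
\begin{enumerate}
\item From a tube cut into $k$ triangles, compute a record in $O(k)$ time. Its twist is the winding of a path of $O(k)$ edges.
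\item Merge two tubes that share an end, in $O(1)$ time. The twists add up.
\item Cut a tube along an interior simple geodesic loop based on the meridian of $a$ (or of $b$), in $O(1)$ time. The part containing $a$ (or $b$) gets twist $0$, and the other part keeps the twist.
\item \emphdef{Straighten} a tube of twist $\tau$, in $O(\log(2+|\tau|))$ time. This cuts it into two triangles, along two geodesics from $a$ to $b$ whose windings are in $[-1,1]$ and whose lengths are at most the height plus $s_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, add up the angles at $a$ to get $\theta$. Unfold the triangles along a simple dual path from one end to the other. This locates the apex, or gives the height of the cylinder. Then add up the windings of edges leading from $a$ to $b$ in this strip. For 2, the common basepoint is flat, so the two tubes have the same $\theta$ and continue each other. Item 3 is immediate.

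For 4, compute the fractional part $\{\tau\}$ by repeatedly doubling $\theta$ (or $s_a$) and then subtracting. Cut the cone or cylinder along the meridian of $a$. This gives a convex wedge or strip, with copies $a',a''$ of $a$ on its two sides. The point $b$ lies beyond the chord $a'a''$, and the side of the end through $b$ that contains $a'$ and $a''$ is convex in the wedge or strip. So the segments $a'b$ and $a''b$ lie in the tube, and they cut it into two triangles. Their windings are $\{\tau\}$ and $\{\tau\}-1$. To bound their lengths, go from $b$ along its meridian to the level of $a$, and then along a chord of length at most $s_a$.
\end{proof}

A straightened tube is a \emphdef{biface}. A \emphdef{fine tessellation} is a subdivision of $S$ of complexity $O(n\log r)$ into \emphdef{frozen} triangles and \emphdef{plugs}, where the plugs are the caps and some bifaces. A side of a triangle may be subdivided by vertices of its neighbors. Each frozen triangle $\Delta$ has a \emphdef{size} $\sigma(\Delta)$ of the form $2^jL$ with $j\in\mathbb Z$, between $\Omega(h/r)$ and $2L$, and we require:
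\begin{itemize}
\item[(F1)] The diameter of $\Delta$ is at most $\sigma(\Delta)$, and the clearance is at least $100\,\sigma(\Delta)$ on $\Delta$.
\item[(F2)] Every \emphdef{side} of a plug (a chord of a cap or an end of a biface) of length $s$ is contained in a union of frozen triangles of size $\Omega(s)$.
\end{itemize}

\section{Description of the algorithm}\label{sec:algo}

This section presents the algorithm behind Proposition~\ref{prop:fine}. It uses integer constants $J$, $C=1000J$, $K$, and $\mu=(5CK)^2$. We choose first $J$ and then $K$ large enough that
\begin{equation}\label{eq:constants}
13\,(20C)^{14}\Bigl((51/52)^J+7800\,JC^2/K\Bigr)\le 1/2 .
\end{equation}
The algorithm works in rounds. Below, $\rho$ is the scale of the current round and $t=C\rho/2$.

\subsection{Data structure}

We maintain a subdivision of $S$ into \emphdef{active} triangles, \emphdef{sleeping} tubes, frozen triangles, and plugs. The active triangles meet each other edge to edge. A sleeping tube is stored as a record, and each of its ends is a single edge. Frozen triangles and plugs never change, except that their sides may be subdivided. A triangle frozen at scale $\rho$ gets size $2\rho$.

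An edge of an active triangle is a \emphdef{wall} if a cap lies on its other side. It is a \emphdef{border edge} if a frozen triangle or a biface plug lies on its other side. A vertex is \emphdef{inner} if it is incident to active triangles only.

\subsection{Freezing triangles}

An active triangle with centroid $x$ is \emphdef{clear} if one of the following holds:
\begin{itemize}
\item[(a)] Some geodesic from $x$ of length at most $t$ reaches a border edge after traversing at most $K$ active triangles, counted with multiplicity, and nothing else.
\item[(b)] There is an immersed disk of radius $t$ centered at $x$ that is tiled by at most $K$ copies of active triangles.
\end{itemize}
Both conditions involve only the dual walks of length at most $K$ from the triangle, so they are tested in constant time.

\algo{Probe}{Find all the clear triangles, then freeze them.}

\algo{Peel}{Find all the active triangles that have a border edge, then freeze them.}

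\subsection{Deleting vertices}

The triangles around an inner vertex that is not incident to a loop edge are distinct. They unfold to a simple polygon, the \emph{star} of the vertex. Such a vertex is \emphdef{deletable} if its degree is at most $12$ and its star has area at most $\rho^2/J$.

\algo{Delete}{Choose a maximal independent set of deletable vertices. Remove each of them, and replace its triangles by the constrained Delaunay triangulation of its star.}

The next routine disposes of most vertices that are incident to loops.

\algo{Sleep}{Let $\mathcal L$ contain the ends of the sleeping tubes, and one loop edge at each inner vertex that has one. Consider the components of $S^\circ$ cut along $\mathcal L$. Every component that consists of active triangles, and is an annulus bounded by two loops of $\mathcal L$, becomes a sleeping tube. Then merge sleeping tubes as long as two of them share an end.}

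These components are found by searching the active triangles only. A chain of tubes cannot close up, since $S^\circ$ is connected and has a boundary.

\subsection{Passing to the next scale}

\algo{Wake}{Treat each sleeping tube $Y$ as follows.
\begin{enumerate}
\item If neither end of $Y$ is an edge of an active triangle, straighten $Y$ and make it a plug.
\item Otherwise, if $s_b>\rho/(4K)$, do the following.
\begin{enumerate}
\item If the interior of $Y$ contains a simple geodesic loop of length $\rho/(4K)$ based on the meridian of $b$, cut $Y$ along it. Let $X$ be the part containing $b$, and leave the other part asleep. If there is no such loop, let $X=Y$.
\item If $X$ has height at most $4C\rho$, straighten it and make its two triangles active. Otherwise cut off a tube of height $C\rho$ at each end of $X$, using Lemma~\ref{lem:tubes}(3). Straighten the three parts, make the outer two active, and make the middle one a plug.
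\end{enumerate}
\end{enumerate}}

To \emph{bisect} an edge is to insert its midpoint and to join it to the opposite corner in each incident active triangle.

\algo{Refine}{Set $M=5C\rho$. While $M>\rho/4$, bisect every edge of an active triangle that is longer than $0.9M$, and then multiply $M$ by $0.9$.}

\subsection{Algorithm}

Let $\rho_i=4^{-i}L$, and let $N$ be the least integer such that $\rho_N\le s_0/(4C\mu)$. Then $N=O(\log r)$ and $\rho_N=\Theta(h/r)$.

\algo{Algorithm}{Make the caps plugs, triangulate $S^\circ$, and make its triangles active. For $i=0,\dots,N-1$ perform the following round, at scale $\rho=\rho_i$.
\begin{enumerate}
\item Apply \algoref{Probe}.
\item Repeat $J$ times: apply \algoref{Peel}, then \algoref{Sleep}, then \algoref{Delete}.
\item Apply \algoref{Wake}, then \algoref{Refine}.
\end{enumerate}
Finally freeze the remaining active triangles, with size $2\rho_N$.}

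\section{Analysis of the algorithm}\label{sec:analysis}

By construction, between any two routines the ends of the sleeping tubes are pairwise disjoint and disjoint from the caps, and across each of them lies an active or a frozen triangle. In particular the loops of $\mathcal L$ are pairwise disjoint. The constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $J$ and $K$.

\subsection{Geometric analysis}

\begin{lemma}\label{lem:wide}
In step 2 of \algoref{Wake}, either $X$ has $s_a\ge\rho/(8K)$, or $X$ has $\theta>2\pi/3$ and height at most $s_b$.
\end{lemma}

\begin{proof}
If $Y$ was cut, or is a cylinder, then $s_a\ge\rho/(4K)$. If $\theta>2\pi/3$, then $R_b\le s_b$. In the remaining case, consider in the cone the loop of length $\rho/(4K)$ based on the meridian of $b$, at distance $R<R_b$ from the apex. It lies strictly inside the end through $b$, but not in the interior of $Y$. So $R_a\ge R\cos(\theta/2)\ge R/2$, and $s_a\ge\rho/(8K)$.
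\end{proof}

\begin{lemma}\label{lem:invariants}
For $0\le i\le N$, the following hold after $i$ rounds, with $\rho=\rho_i$.
\begin{itemize}
\item[(I1)] The edges of the active triangles have length at most $\rho$.
\item[(I2)] The clearance is at least $C\rho$ on the frozen triangles and on the ends of the biface plugs.
\item[(I3)] The ends of each sleeping tube have length at most $\rho/K$, and one of them is an edge of an active triangle.
\end{itemize}
Moreover, during steps 1 and 2 of a round at scale $\rho$, the edges of the active triangles have length at most $2\rho$.
\end{lemma}

\begin{proof}
The three properties hold initially. We assume them at scale $\rho$ and prove them at scale $\rho/4$.

By Lemma~\ref{lem:cdt}, each application of \algoref{Delete} adds at most $4\rho^2/(\pi J)$ to the largest squared length of an edge. So the lengths stay below $\rho\sqrt{1+4/\pi}<2\rho$ during step 2, and the same holds for the ends of the tubes. After \algoref{Wake} the lengths are at most $4C\rho+2\rho\le5C\rho$. In a triangle with sides at most $M$, the median to a side longer than $0.9M$ has length at most $M\sqrt{1-0.45^2}<0.9M$. So each pass of \algoref{Refine} lowers the bound from $M$ to $0.9M$. This proves (I1).

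\algoref{Wake} establishes (I3). \algoref{Refine} preserves it, because the ends of the sleeping tubes are too short to be bisected.

For (I2), consider the centroid $x$ of a clear triangle. In case (a) we have $\lambda(x)\ge C\rho-t=t$. In case (b) the disk is $V$-empty and at most $3K$-to-one, so again $\lambda(x)\ge t$. Thus the clearance is at least $t-\rho$ on the triangles frozen by \algoref{Probe}. Each application of \algoref{Peel} loses at most $2\rho$, and $t-\rho-2J\rho\ge C\rho/4$. This settles the frozen triangles, and with them the ends of the plugs made in step 1 of \algoref{Wake}.

Now consider a plug made in step 2 of \algoref{Wake}. Its ends and those of $X$ have length at most $2\rho$, so its ends are at distance at least $C\rho-2\rho$ from $\partial X$. A disk of radius $C\rho/4$ centered on one of them therefore stays in $X$, above the level of $a$. Two lifts of a point in this disk are joined by a segment that projects to a geodesic loop. By Lemma~\ref{lem:wide} they are at distance at least $\rho/(8K)$. By packing, a point has at most $(4CK+1)^2\le\mu$ lifts.
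\end{proof}

The next lemma is the reason for \algoref{Probe}.

\begin{lemma}\label{lem:area}
If a round starts with $m$ active triangles, then the area $A$ that is still active after \algoref{Probe} satisfies $A/\rho^2\le 50\,C^2m/K+O(n)$.
\end{lemma}

\begin{proof}
At the start of the round, mark the centroids of the active triangles and the basepoints of the ends of the sleeping tubes. By (I3) there are at most $7m$ marks. Call a point $y\in S^\circ$ \emph{near} if it is within distance $3t$ of a cap. Call it \emph{crowded} if it is not near and the disk of radius $3t$ centered at $y$ contains more than $K$ lifts of marks.

A shortest path from a near point to the caps is a geodesic that ends either perpendicularly on a chord or at an endpoint of a chord. So the near points have area $O(n(s_0t+t^2))=O(n\rho^2)$.

The lifts of a mark $u$ in the disk centered at $y$ correspond to distinct geodesics of length less than $3t$ from $u$ to $y$. The exponential map at $u$ preserves area where it is defined, so the integral over $y$ of the number of these geodesics is at most $9\pi t^2$. Hence the crowded points have area at most $63\pi t^2m/K\le50\,C^2\rho^2m/K$.

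It remains to show that an active triangle is clear if it contains a point $y$ that is neither near nor crowded. Let $D$ be the disk of radius $3t$ centered at $y$, and let $B\subset D$ be the disk of radius $t$ centered at the centroid of the triangle. Every copy of an active triangle that meets $B$ has its centroid in $D$, so there are at most $K$ such copies. If $B$ met an end of a sleeping tube, the basepoint of that end would have a lift at distance more than $t\ge K\cdot\rho/K$ from $\partial D$. It would then have more than $K$ lifts by (I3) and Lemma~\ref{lem:loop}, which is excluded. Also, $B$ meets no wall. So either the copies of active triangles tile $B$, which is case (b), or some radius of $B$ leaves them through a border edge, which is case (a).
\end{proof}

\subsection{Combinatorial analysis}

The boundaries of the caps have total length $O(ns_0)$, and an edge is bisected only if its length is $\Omega(\rho_N)=\Omega(s_0)$. So there are $O(n)$ walls at all times.

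\begin{lemma}\label{lem:count}
Let $A$ be as in Lemma~\ref{lem:area}. An iteration of step 2 that starts with $m_0$ active triangles ends with at most $\frac{51}{52}m_0+3JA/\rho^2+O(n)$ of them.
\end{lemma}

\begin{proof}
Suppose that \algoref{Peel} freezes $f$ triangles. Afterward every border edge belongs to one of them, so there are at most $3f$ border edges. Let $m_1\le m_0-f$ be the number of active triangles after \algoref{Sleep}, and let $U$ be the set of their vertices.

We claim that all but $12f+O(n)$ vertices of $U$ are inner and not incident to a loop edge. An exceptional vertex is an endpoint of a wall or of a border edge, or it is the basepoint of a loop of $\mathcal L$. There are at most $6f+O(n)$ of the first kind. For the second kind, the loop bounds a component of $S^\circ$ cut along $\mathcal L$ that still contains an active triangle. If $\mathcal L\ne\emptyset$, no component is a disk, since by Gauss--Bonnet a geodesic loop cannot bound a flat disk. So all components have Euler characteristic $\chi\le0$, and these numbers sum to $-n/2$. A component with $\chi<0$ has at most $3|\chi|$ boundary curves, which accounts for at most $3n/2$ loops. A component with $\chi=0$ is an annulus. If it still contains an active triangle, then it has a wall or a border edge, for otherwise it would have been put to sleep. This accounts for at most $6f+O(n)$ loops, and the claim follows.

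The active angles at a vertex sum to at most $2\pi$, so $|U|\ge m_1/2$. At most $3m_1/13\le m_1/4$ vertices have more than $12$ active corners. At most $3JA/\rho^2$ vertices have a star of area more than $\rho^2/J$. So at least $m_1/4-12f-E$ vertices are deletable, where $E=3JA/\rho^2+O(n)$. A maximal independent set contains at least one in $13$ of them, and each deletion lowers the number of triangles. The number of remaining triangles is thus at most
\[
m_1-\frac1{13}\Bigl(\frac{m_1}{4}-12f-E\Bigr)\le\frac{51}{52}(m_1+f)+E\le\frac{51}{52}m_0+E.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:linear}
At all times there are $O(n)$ active triangles and sleeping tubes.
\end{proposition}

\begin{proof}
Consider a round that starts with $m$ active triangles. By Lemmas~\ref{lem:area} and~\ref{lem:count}, their number after step 2 is at most $\bigl((51/52)^J+7800\,JC^2/K\bigr)m+O(n)$. \algoref{Wake} activates at most four triangles for each tube adjacent to an active triangle, so it multiplies this number by at most $13$. Each of the $\lceil\log_{10/9}(20C)\rceil$ passes of \algoref{Refine} multiplies it by at most $4$, for a total factor of at most $(20C)^{14}$. By~\eqref{eq:constants} the round ends with at most $m/2+O(n)$ active triangles.

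So $m=O(n)$ in every round. By (I3) a round starts with at most $3m$ sleeping tubes, and each new one consumes an active triangle.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fine}}

A single straightening need not take constant time, so we amortize.

\begin{lemma}\label{lem:amortize}
All straightenings together take $O(n\log r)$ time.
\end{lemma}

\begin{proof}
There are $O(n)$ straightenings per round, and those of twist $0$ take constant time. A non-zero twist is met only when a whole sleeping tube $Y$ disappears, that is, in step 1 of \algoref{Wake} or in step 2 with $X=Y$. It is then met once.

Suppose that $Y$ disappears in round $i$. Its \emph{ancestors} are $Y$ and the sleeping tubes from which it arose by merges and by cuts in step 2(a). Distinct disappearing tubes have no common ancestor. Let $k$ be the number of triangles that were put to sleep in the ancestors of $Y$, and let $j$ be the first round in which this happened. By Lemma~\ref{lem:tubes}, the twist $\tau$ of $Y$ is the sum of the windings of $O(k)$ edges, each of length at most $2\rho_j$ and lying in an ancestor. All ancestors have the same $\theta$, and none has an end shorter than the length $s_a$ of the short end of $Y$.

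If $\theta>2\pi/3$, each edge has winding at most $3/2$ in absolute value, because a geodesic sweeps an angle less than $\pi$. Otherwise $s_a=\Omega(\rho_i)$. In step 2 this is Lemma~\ref{lem:wide}. In step 1 it follows from~\eqref{eq:loop} and (I2), because $a$ lies on a frozen triangle. Through every point of an ancestor, the circle around the cone or cylinder has length at least $s_a\cos(\theta/2)\ge s_a/2$. So each edge has winding $O(\rho_j/\rho_i)$.

In both cases $|\tau|=O(k\,4^{i-j})$, and the cost is $O(1+\log k+i-j)$. Charge $1+\log k$ to the $k$ triangles. For each round $j+1,\dots,i$, charge one unit to an ancestor that is asleep at the start of that round. By Proposition~\ref{prop:linear}, each round receives a total charge of $O(n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fine}]
Apart from the straightenings, a round takes $O(n)$ time by Proposition~\ref{prop:linear}. With Lemma~\ref{lem:amortize}, the running time and the complexity of the output are $O(n\log r)$.

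By Lemma~\ref{lem:caps} and~\eqref{eq:loop}, every geodesic loop based in $S^\circ$ is longer than $\rho_N$. So by (I3) no tube is asleep at the end. A triangle frozen at scale $\rho$ has diameter at most $2\rho$ and clearance at least $C\rho/4\ge200\rho$, by Lemma~\ref{lem:invariants}. Lemma~\ref{lem:caps} handles the triangles frozen at the very end. This proves (F1).

The chords of the caps have length $O(\rho_N)$, so they satisfy (F2). A biface plug made at scale $\rho$ has ends of length at most $2\rho$. At the end of that round, each triangle along these ends is frozen or has a border edge. It is thus frozen at scale $\rho/4$ at the latest, which proves (F2).
\end{proof}

\appendix

\section{Appendix: proof of Proposition~\ref{prop:sites}}\label{app:sites}

We choose points greedily and call them \emphdef{sites}. Each site $p$ has a size $\sigma_p$ with $\lambda(p)\ge100\sigma_p$. A \emphdef{visit} by $p$ of a triangle, or of a segment of $S$, is a copy of it that meets the open disk of radius $40\sigma_p$ centered at $p$.

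\algo{PlaceSites}{Initially no frozen triangle is covered. While there is an uncovered one, take one of largest size $\sigma$, and make its centroid $p$ a site of size $\sigma_p=\sigma$. Unfold the disk of radius $40\sigma$ centered at $p$ by a graph search, through plugs as well, and store each visit with the visited triangle. Every frozen triangle within distance $\sigma$ of $p$ becomes covered. Every visited frozen triangle of size less than $\sigma/2$ has its size raised to $\sigma/2$.}

Raising a size preserves (F1), because the triangle is within distance $41\sigma$ of $p$, where the clearance is at least $59\sigma$. The sites are created in non-increasing order of size. From now on $\sigma(\Delta)$ is the final size of $\Delta$. The following facts are immediate from the routine.
\begin{itemize}
\item[(S1)] Distinct sites satisfy $d(p,q)\ge\max(\sigma_p,\sigma_q)$.
\item[(S2)] If $p$ is the first site to cover $\Delta$, then $\sigma(\Delta)\le\sigma_p$, and all of $\Delta$ is within distance $2\sigma_p$ of $p$.
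\item[(S3)] If two sites satisfy $d(p,q)<40\sigma_p$, then $\sigma_q\ge\sigma_p/2$.
\end{itemize}
They imply:
\begin{itemize}
\item[(S4)] If $q$ visits a frozen triangle $\Delta$, then $\sigma_q/2\le\sigma(\Delta)\le2\sigma_q$.
\end{itemize}
Indeed the routine enforces the first inequality. If the second failed, the site $p$ of (S2) would satisfy $\sigma_q\le\sigma_p/4$ and $d(p,q)\le2\sigma_p+40\sigma_q\le12\sigma_p$, contradicting (S3).

\begin{lemma}\label{lem:visits}
Every frozen triangle, every side of a plug, and every triangle of a plug has $O(1)$ visits.
\end{lemma}

\begin{proof}
Let $X$ be a frozen triangle, or a segment contained in a union of frozen triangles whose sizes are at least its length. By (F2), a side of a plug is made of $O(1)$ such segments. Take one of the triangles of this union that meets $X$ (or $X$ itself), and let $p$ be the first site to cover it. Then $X$ is within distance $3\sigma_p$ of $p$, so $p$ visits every frozen triangle that meets $X$. By (S4), used twice, every site visiting $X$ has size in $[\sigma_p/4,4\sigma_p]$. By (S4) again, every such site $q$ satisfies $\operatorname{diam}X\le2\sigma_q$.

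Let $q$ be a largest site visiting $X$. The other visiting sites have lifts within distance $82\sigma_q$ of the center of the disk of radius $100\sigma_q$ at $q$. These lifts are pairwise at distance at least $\sigma_q/16$ by (S1). So $O(1)$ sites visit $X$. The copies visited by any one site $q'$ lie within distance $42\sigma_{q'}$ of it, and give distinct lifts of a relative interior point of $X$. So there are at most $\mu$ of them.

Now consider a visit of a plug triangle by a site $q$, and a segment from the center of the disk to a generic point of the visited copy. This segment enters the plug for the last time at some point $y$, which determines a visit of a side. Each time the winding of the rest of the segment reaches a non-zero integer, the segment is back on the meridian of $y$, at distance less than $40\sigma_q$ from $y$ along this meridian. Following the meridian gives a lift of $y$ within distance $80\sigma_q$ of the center. These lifts are distinct, since they lie on distinct parallel lines, or on distinct rays within an angle less than $\pi$. So the winding is at most $\mu+1$ in absolute value.

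A geodesic of bounded winding in a plug traverses $O(1)$ triangles. In a biface this is because the edges have winding at most $1$. In a cap with one triangle it is clear. In any other cap, two consecutive triangles span an angle at least $\pi/2$, while the geodesic sweeps less than $\pi$. Thus every visit of a plug triangle is determined by a visit of a side and a dual walk of length $O(1)$ in the plug.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sites}]
Keep the frozen triangles in $O(\log r)$ buckets according to their size. During a search, recognize a copy already seen by scanning the visits stored with its triangle. By Lemma~\ref{lem:visits} every edge is handled $O(1)$ times, so \algoref{PlaceSites} takes $O(n\log r)$ time.

Let $P$ consist of $V$ and the sites. A geodesic between points of $V$ has length at least $h$. A geodesic from a site $p$ to a point of $P$ has length $\Omega(\sigma_p)$, by (S1), (F1), and~\eqref{eq:loop}. So $P$ is $\Omega(h/r)$-separated. It now suffices to compute a distance map of $P$ on each triangle in constant time.

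Let $x$ lie in a frozen triangle $\Delta$, first covered by $p$. A shortest path from $x$ to $P$ has length at most $2\sigma_p$, so it ends at a point $q$ with $d(p,q)\le4\sigma_p$. Then $q\notin V$, and $\sigma_q\ge\sigma_p/2$ by (S3). So the path has length at most $4\sigma_q$, and it corresponds to a visit of $\Delta$. Conversely, each visit by a site $q$ places $q$ in the plane of $\Delta$. The segment from there to $x$ projects to a path of $S$, because the visited copy lies in the disk of radius $100\sigma_q$. Hence $d(\cdot,P)$ is, on $\Delta$, the distance to a known set of $O(1)$ planar points.

Let $x$ lie in a triangle $\Delta$ of a plug. A shortest path from $x$ to $P$ either goes straight to the apex of a cap inside $\Delta$, or reaches a side of the plug. Until it first does so, its winding is less than $1$ in absolute value, since otherwise a meridian would shorten it. So it traverses $O(1)$ triangles of the plug. By the previous paragraph, the rest of the path corresponds to a visit of that side. Unfolding gives $O(1)$ candidate points in the plane of $\Delta$. For each candidate, consider the points $x$ whose segment to it follows the prescribed triangles and meets the side inside the visiting disk. They form a convex polygon with $O(1)$ sides, and for them the segment projects to a path to $P$. The minimum of these $O(1)$ partial distance functions is $d(\cdot,P)$, and an arrangement of $O(1)$ lines gives the distance map.
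\end{proof}

\section{Appendix: proof of Proposition~\ref{prop:delete}}\label{app:delete}

Let $P'=P\setminus\{p\}$. Place $p$ at the origin $o$ of the plane, and unfold the $d$ edges leaving $p$ into segments $oq_1,\dots,oq_d$, in cyclic order. The Voronoi cell of $p$ unfolds to the convex $d$-gon
\[
Q=\{x\in\mathbb R^2: |x|\le|x-q_i|\text{ for all }i\}.
\]
We write $\bar x$ for the point of $S$ corresponding to $x\in Q$. Each loop at $p$ glues two sides of $Q$ together. By polarity,
\begin{equation}\label{eq:polar}
\text{the points $q_i/|q_i|^2$ are, in this order, the vertices of a convex polygon.}
\end{equation}
Our task is to compute a distance map of $P'$ on $Q$. The points $q_i$ do not suffice for this, because a shortest path to $P'$ may traverse $Q$ several times.

\subsection{A bound on crossings}

Let $(D,\varphi)$ be an immersed disk with center $x$. Let $y,z\in\overline D$ be such that the segments $xy$ and $xz$ project to shortest paths. We then call the image of $yz$ a \emphdef{tame} geodesic, and the images of $xy$ and $xz$ its \emphdef{legs}.

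\begin{lemma}\label{lem:convex}
For every point $u$ of the triangle $xyz$, the segment $xu$ projects to a shortest path. If moreover $u\notin yz$, then $u$ is the only lift of $\varphi(u)$ in the triangle.
\end{lemma}

\begin{proof}
Suppose that the first statement fails for $u$. Then $u\notin\{y,z\}$, so $u\in D$. A shorter path lifts to a path from $x$ to some $u'$ with $|u'-x|<|u-x|$ and $\varphi(u')=\varphi(u)$. Take $g$ as in~\eqref{eq:deck}, with $g(u)=u'$. The function $w\mapsto|w-x|^2-|g(w)-x|^2$ is affine, positive at $u$, and non-positive at $x$. So it is positive at $y$ or at $z$, say at $y$. Then $g(y)$ is a lift of $\varphi(y)$ that is closer to $x$ than $y$ is, a contradiction.

For the second statement, two lifts of one point in the triangle are at the same distance from $x$, by the first statement. This settles the case where $u=x$ or the triangle is degenerate. Otherwise $xu$ extends to a longer shortest path. A second lift would give another geodesic of the same length to $\varphi(u)$. Followed by the extension, it would be a shortest path with a corner at a flat point, which is impossible.
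\end{proof}

Let $i(\alpha,\beta)$ count the transversal crossings of two geodesics in their relative interiors, with multiplicity. Two geodesics that are shortest paths cross at most once, for otherwise exchanging subpaths gives a shortest path with a corner. The next lemma is close in spirit to the bound on happiness in~\cite{portalgons}.

\begin{lemma}\label{lem:cross}
If $\alpha$ is tame, and $e$ is tame and simple, then $i(\alpha,e)\le13$.
\end{lemma}

\begin{proof}
Let $\alpha_1,\alpha_2$ be the legs of $\alpha$. We claim that every simple geodesic $\beta$ satisfies
\[
i(\alpha,\beta)\le i(\alpha_1,\beta)+i(\alpha_2,\beta)+3 .
\]
If the triangle $xyz$ is degenerate this is clear, since $yz\subseteq xy\cup xz$. Otherwise, from each crossing on $yz$, follow the lift of $\beta$ into the triangle. It crosses a leg, or reaches $x$, or stops at an end of $\beta$. As $\beta$ is simple, distinct crossings lead to distinct crossings with the legs, and at most one leads to $x$. By Lemma~\ref{lem:convex}, at most one leads to each of the two ends of $\beta$. This proves the claim.

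Applied to $e$ with $\beta=\alpha_j$, the claim gives $i(e,\alpha_j)\le5$. Applied to $\alpha$ with $\beta=e$, it gives the lemma.
\end{proof}

\subsection{Collecting the relevant points}

As long as a face that is not a triangle has a corner at $p$, cut off this corner by a diagonal. This takes at most $d$ cuts. Every edge is still a chord of a $P$-empty disk with both endpoints in $P$, so every edge is tame. Call a triangle \emphdef{special} if it has at least two corners at $p$. Every new edge incident to $p$ belongs to a special triangle.

\begin{lemma}\label{lem:special}
There are at most $8$ special triangles.
\end{lemma}

\begin{proof}
The two angles opposite to a loop based at $p$ sum to at most $\pi$. So the four angles adjacent to the loop sum to at least $\pi$, and all four are at $p$. The angles at $p$ sum to $2\pi$, and each is counted at most twice over all loops. So there are at most four loops at $p$. Every special triangle has one of them as a side.
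\end{proof}

Follow each geodesic leaving $p$ until it reaches a vertex, or reaches an edge with no endpoint at $p$, or has crossed edges of special triangles more than $24\cdot13$ times. Unfold those that stop at a point of $P'$ into segments from $o$, and let $Z\subset\mathbb R^2$ be the set of their endpoints.

\begin{lemma}\label{lem:Z}
Every $x\in Q$ satisfies $d(\bar x,P')=\min_{z\in Z}|x-z|$.
\end{lemma}

\begin{proof}
By continuity we may assume that $x$ is interior to $Q$. Then $xo$ projects to the unique shortest path from $\bar x$ to $P$. Let $(D,\varphi)$ be the largest $P'$-empty disk centered at $\bar x$, placed so that it agrees with the unfolding of $Q$ near $x$. It contains $o$. No point $z\in Z$ lies in $D$, for otherwise the segment $oz$ would lie in $D$, and $\varphi(z)$ would belong to $P'$. Let $q\in\partial D$ be a lift of a point of $P'$. It suffices to prove that $q\in Z$.

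The segment $oq$ projects to a tame geodesic. By Lemma~\ref{lem:convex} and the uniqueness of the shortest path from $\bar x$ to $p$, the only lift of $p$ on $oq$ is $o$. So this geodesic has no vertex in its relative interior. By Lemmas~\ref{lem:cross} and~\ref{lem:special}, it crosses edges of special triangles at most $24\cdot13$ times.

Suppose that $oq$ crosses, at a point $w$, a copy $vv'$ of an edge with both endpoints in $P'$. This copy is a chord of a $P$-empty disk $D'$. The two immersions agree near $w$, hence on $\overline D\cap\overline{D'}$. Therefore $v,v'\notin D$ and $o,q\notin D'$. The power of a point with respect to $\partial D$, minus its power with respect to $\partial D'$, is an affine function. It is non-negative at $v$ and $v'$, negative at $o$, and non-positive at $q$. So it is both non-negative and negative at $w$, a contradiction. Thus $q\in Z$.
\end{proof}

\begin{lemma}\label{lem:computeZ}
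In $O(d)$ time one can compute $Z$ as a union of $O(1)$ sets, each of which is a single point or a rigid copy of a subset of $\{q_1,\dots,q_d\}$, listed in cyclic order.
\end{lemma}

\begin{proof}
Start with the edges leaving $p$, and with one open wedge of geodesics for each corner at $p$. Propagate the wedges from triangle to triangle, as is usual for shortest paths~\cite{mmp}. When the vertex opposite to the entry side lies in a wedge, record it if it belongs to $P'$, and split the wedge there.

The corners at $p$ of the non-special triangles form $O(1)$ fans of consecutive corners. A wedge that starts in a fan stops at once, so only $O(1)$ wedges leave their first triangle. A non-special triangle has only two sides incident to $p$. So a wedge that enters a fan narrows but never branches, and it dies or leaves by the other end of the fan after $O(d)$ steps. The points recorded meanwhile are, in order, a rigid copy of a subset of $\{q_1,\dots,q_d\}$, plus $O(1)$ endpoints of new edges. Branching occurs only in special triangles, and each geodesic traverses $O(1)$ of those. So there are $O(1)$ traversals of fans and of special triangles in total.
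\end{proof}

\subsection{Updating the tessellation}

We use two classical results. The convex hull of points of $\mathbb R^3$ whose vertical projections are the vertices of a convex polygon, given in order, can be computed in linear time~\cite{agss}. The intersection of two convex polyhedra of $\mathbb R^3$ can be computed in linear time~\cite{chazelle}.

\begin{proof}[Proof of Proposition~\ref{prop:delete}]
Consider a subset of $\{q_1,\dots,q_d\}$. By~\eqref{eq:polar} and~\cite{agss}, we compute in $O(d)$ time the convex hull of the points $(q_i/|q_i|^2,1/|q_i|^2)$ over this subset. The projective map $(u,w)\mapsto(u/w,1/w)$ preserves convex hulls in the half-space $w>0$, and sends these points to $(q_i,|q_i|^2)$. This gives the planar Voronoi diagram of the subset.

The Voronoi diagram of a planar set is the projection of the boundary of the polyhedron defined by $w\ge2\langle u,z\rangle-|z|^2$, over the points $z$ of the set. Intersect these polyhedra for the $O(1)$ sets of Lemma~\ref{lem:computeZ}, and intersect the result with the vertical prism over $Q$. This takes $O(d)$ time by~\cite{chazelle}. By Lemma~\ref{lem:Z} the result is a distance map of $P'$ on $Q$.

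Outside the cell of $p$, the distances to $P$ and to $P'$ are equal. So it remains to draw the distance map in this cell, to merge the subdivisions of glued sides of $Q$, to erase the parts of $\partial Q$ across which the planar point does not change, and to suppress the vertices of degree two. This modifies $O(d)$ edges of the Voronoi diagram and of its dual, in $O(d)$ time.
\end{proof}

\section{Appendix: proof of Proposition~\ref{prop:thin}}\label{app:thin}

We keep the notation $o$, $q_i$, and $Q$ of Appendix~\ref{app:delete}. The triangle $oq_iq_{i+1}$ is spanned by three consecutive corners of a Delaunay face, and its circumcenter is a vertex of $Q$. Let $\alpha(p)$ be the area of $Q$ plus the areas of these $d$ triangles. In a convex polygon, the triangles spanned by three consecutive corners cover almost every point at most three times. So the sum of $\alpha(p)$ over the flat vertices $p$ is at most four times the area of $S$, and thus at most $2nL^2$.

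\begin{lemma}\label{lem:degree}
In the Delaunay tessellation of a $\delta$-separated set, a flat vertex $p$ of degree $d$ satisfies $\alpha(p)=\Omega(d^{3/2}\delta^2)$.
\end{lemma}

\begin{proof}
Scale so that $\delta=1$. Put $\ell_i=|q_i|$, $c_i=|q_i-q_{i+1}|$, and $m_i=\min(\ell_i,\ell_{i+1})$. All these numbers are at least $1$. Let $u\ge1$, and suppose that $u\le m_i<2u$. The $i$-th side of the convex polygon in~\eqref{eq:polar} then lies in the disk of radius $1/u$ around $o$, and its length is
\[
\frac{c_i}{\ell_i\ell_{i+1}}\ge\frac{c_i}{2u(2u+c_i)}\ge\frac1{6u^2}.
\]
By convexity, the sides lying in this disk have total length at most $2\pi/u$. So there are at most $12\pi u$ such indices $i$. Summing over the powers of two $u$ below $d/(48\pi)$ shows that at least $d/2$ indices satisfy $m_i\ge d/(48\pi)$.

Let $R$ be the largest distance from $o$ to a vertex of $Q$. The $i$-th triangle has circumradius at most $R$, so its area is at least $\ell_i\ell_{i+1}c_i/(4R)$. The triangles thus have total area $\Omega(d^3/R)$. The polygon $Q$ contains the disk of radius $1/2$ around $o$ and a point at distance $R$ from $o$, so its area is at least $R/2$. Finally, $R+d^3/R\ge2d^{3/2}$.
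\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
Repeatedly delete a vertex of minimum degree among those outside $V_0$, using Proposition~\ref{prop:delete}. Keep these vertices in buckets indexed by degree. Finding a vertex of minimum degree $d$, deleting it, and updating the buckets then take $O(d)$ time.

Let $d_k$ be the degree of the vertex deleted when $k$ vertices remain outside $V_0$, for $1\le k\le k_1=O(n\log r)$. By Euler's formula the tessellation then has $O(n+k)$ edges. Its vertex set is $\Omega(L/r^2)$-separated, so Lemma~\ref{lem:degree} gives $k\,d_k^{3/2}=O(nr^4)$. Therefore
\[
d_k=O(1+n/k)\qquad\text{and}\qquad d_k=O\bigl((nr^4/k)^{2/3}\bigr).
\]
Put $k_0=n/r^8$. By the second bound, the terms with $k\le k_0$ sum to $O\bigl((nr^4)^{2/3}k_0^{1/3}\bigr)=O(n)$. By the first bound, the remaining terms, if any, sum to $O\bigl(k_1+n+n\log(k_1/k_0)\bigr)=O(n\log r)$.
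\end{proof}

\section{Appendix: proof of Theorem~\ref{thm:lower}}\label{app:lower}

Dubois~\cite{dubois} encodes one real number in the shear of a torus. We encode $\Omega(n)$ independent numbers in the shears of as many cylinders, and apply the theorem of Ben-Or~\cite{benor}: an algebraic computation tree, with square roots allowed, that decides membership in a subset of $\mathbb R^k$ with $M$ connected components has depth $\Omega(\log M)-O(k)$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k=\lfloor(n+2)/6\rfloor$, let $R=\lfloor\sqrt{r-1}\rfloor$, and let $x\in[0,R]^k$. We use three kinds of pieces. Each of their boundary curves is a loop of length $1$ with one vertex.
\begin{itemize}
\item The $i$-th \emph{cylinder} is the parallelogram with vertices $(0,0)$, $(1,0)$, $(x_i+1,1)$, $(x_i,1)$, with its two non-horizontal sides glued. It is cut into two triangles by the diagonal from $(1,0)$ to $(x_i,1)$. Both boundary angles are $\pi$.
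\item A \emph{lid} is a unit equilateral triangle with two sides glued. It has an interior vertex of angle $\pi/3$, and its boundary angle is $2\pi/3$.
\item A \emph{bead} is made of two unit squares, each cut into two triangles. Glue two adjacent sides of the first square to each other, and its other two sides to two opposite sides of the second square, so as to obtain an annulus. It has an interior vertex of angle $\pi/2$, and its boundary angles are $3\pi/2$ and $2\pi$.
\end{itemize}
Chain the $k$ cylinders, with a bead between any two consecutive ones and a lid at both extremities, always gluing vertex to vertex. The result is a sphere made of $6k-2\le n$ triangles. Its sides are at most $\sqrt{R^2+1}$ and its heights are at least $1/\sqrt{R^2+1}$, so its aspect ratio is at most $r$. The angles at its vertices are $\pi/3$, $\pi/2$, $5\pi/3$, $5\pi/2$, or $3\pi$. So every vertex is a singularity.

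If $x_i$ is an integer, the $i$-th cylinder can be recut into one unit square. Otherwise it can be recut into two acute triangles, congruent to the one with vertices $(0,0)$, $(1,0)$, $(\{x_i\},1)$. Together with the lids and the squares of the beads, this gives a tessellation whose faces are inscribed in circles and contain their circumcenters in their interiors. Every edge is then strictly locally Delaunay, so this is the Delaunay tessellation~\cite{bs}. It has $3k$ faces if $x\in\mathbb Z^k$, and more otherwise.

An algorithm for the Delaunay tessellation therefore decides whether a point of $\mathbb R^k$ belongs to $\{0,\dots,R\}^k$, with $O(k)$ additional operations. On a real RAM, real numbers affect the word registers only through comparisons. So for fixed $k$ and $R$ the executions form an algebraic computation tree, whose depth is at most a constant times the running time. By Ben-Or's theorem the worst-case running time is $\Omega(k\log(R+1))-O(k)$. It is also $\Omega(k)$, the size of the output. Together these two bounds give $\Omega(n\log r)$.
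\end{proof}

\end{document}
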